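# Characterizing Voter Deletion Among All Axis Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axis rule orders the candidates of an approval election so that the ballots come close to being intervals. Voter Deletion selects the axes on which the most ballots are intervals. Delemazure, Dong, Peters, and Tydrichová (2024) characterized it among neutral scoring rules. We remove both restrictions. With infinitely many potential candidates, Voter Deletion is the only axis rule that satisfies anonymity, reinforcement, consistency with linearity, ballot monotonicity, and resistance to cloning. With finitely many, this statement is false, but it becomes true once we add either neutrality or continuity, provided there are at least five candidates. The bound of five is tight.

## 1 Introduction

This paper asks which principles force us to order candidates by counting the voters that an ordering explains. Given approval ballots, we look for an *axis*, such as a left-right ordering of parties, on which voters approve consecutive candidates. Usually no axis achieves this for everyone. The *Voter Deletion* rule (VD) achieves it for as many voters as possible.

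Delemazure et al. (2024, Theorem 3) prove that, for at least six candidates, VD is the only neutral *scoring rule* satisfying consistency with linearity, ballot monotonicity, and resistance to cloning. A scoring rule minimizes a sum of real-valued costs, one for each ballot, so their theorem assumes the additive form of the rule. They point out that deriving this form from reinforcement looks difficult. They also leave open whether neutrality is needed when the ground set of candidates is finite.

We characterize VD without assuming any functional form.

- *No cost function.* Anonymity and reinforcement can replace the scoring assumption.
- *No neutrality and no continuity.* For an infinite ground set, nothing else is needed.
- *Finite ground sets.* Here the axioms admit other rules. Either neutrality or continuity excludes them. In particular, neutrality is redundant in the theorem of Delemazure et al.
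- *The exact range.* Five candidates suffice, and four do not.

## 2 Related Work

The closest work is that of Delemazure et al. (2024), who introduced the model and the three axioms specific to it. To our knowledge, their theorem is the strongest previous characterization of VD. We reuse three of their ideas: applying ballot monotonicity at a fully symmetric profile, pinning down axes with many copies of interval ballots, and placing two clones apart in order to compare two smaller axes. Their proof compares entries of a cost function, which we do not have.

Reinforcement and the associated separation arguments go back to Young (1975) and Young and Levenglick (1978). Myerson (1995) and Pivato (2013) derive scoring representations from strong symmetry assumptions, which are unavailable here because there are far more axes than ballots. Conitzer et al. (2009) conjectured a scoring representation for rank aggregation, and Lederer et al. (2024) characterize the Squared Kemeny rule through reinforcement, neutrality, continuity, and a proportionality axiom. Goto (2026) combines reinforcement with a clone axiom to characterize Plurality, assuming neutrality.

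Renaming a candidate by cloning it and deleting the original is an argument of Brandl et al. (2016). For axes it works only if the two clones stay adjacent, which is hard to guarantee without continuity. We also use the passage from linear to circular orders of Tucker (1971), the 2-opt moves of Croes (1958), and sorting by prefix reversals (Gates and Papadimitriou, 1979).

## 3 Preliminaries

Let $\Omega$ be a ground set of candidates. An *agenda* is a finite non-empty set $C\subseteq\Omega$, and we write $m=|C|$. A *ballot* is a non-empty subset of $C$. A *profile* assigns ballots to finitely many voters from $\mathbb N$, and $P+Q$ is the union of two profiles with disjoint voters.

An *axis* is a linear order of $C$, identified with its reverse. Its first and last candidates are its *extremes*. The *hull* $h_x(A)$ is the smallest interval of the axis $x$ that contains $A$. Let $s_P(x)$ be the number of ballots of $P$ that are intervals of $x$. Let $\operatorname{con}(P)$ be the set of axes on which all ballots of $P$ are intervals, and call $P$ *linear* if this set is non-empty.

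An *axis rule* $f$ assigns a non-empty set of axes to every profile on every agenda. Voter Deletion is the rule $\mathrm{VD}(P)=\arg\max_x s_P(x)$.

Two candidates are *clones* in $P$ if every ballot contains both or neither. We write $P_{-p}$ and $x_{-p}$ for the result of deleting $p$. The following are our *five axioms*.

> **Anonymity.** $f(P)$ depends only on how often each ballot occurs.
>
> **Reinforcement.** If $f(P)\cap f(Q)\neq\emptyset$, then $f(P+Q)=f(P)\cap f(Q)$.
>
> **Consistency with linearity.** If $P$ is linear, then $f(P)=\operatorname{con}(P)$.
>
> **Ballot monotonicity.** If $x\in f(P)$, then $x$ remains chosen when a ballot $A$ is replaced by $h_x(A)$. We call this *completing* $A$.
>
> **Resistance to cloning.** If $p$ has a clone in $P$, then $f(P_{-p})=\{x_{-p}:x\in f(P)\}$.

A rule is *neutral* if it commutes with permutations of the agenda. An anonymous rule is *continuous* if for all $P,Q$ on the same agenda there is $\lambda\in\mathbb N$ with $f(\lambda P+Q)\subseteq f(P)$. Every scoring rule satisfies anonymity, reinforcement, and continuity. VD is a neutral scoring rule, and Delemazure et al. show that it satisfies the last three of the five axioms.

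## 4 Axiomatic Analysis

### 4.1 Characterization of Voter Deletion

**Theorem 1.** *Let $|\Omega|\ge5$, and let $f$ be an axis rule. Suppose that $\Omega$ is infinite, or $f$ is neutral, or $f$ is continuous. Then $f$ satisfies the five axioms if and only if it is VD.*

*Moreover, if $|\Omega|\ge 6$, the five axioms alone imply that $f$ agrees with VD on every agenda $C\neq\Omega$.*

*Proof sketch.* The full proof is in Appendix A. It is an induction on $m$ that studies *twists*, which are pairs of axes differing by the reversal of one block.

1. We construct enough ties on four and five candidates to start the induction (Lemmas 8 and 11).
2. We show that all axes tie when every ballot is cast once (Lemma 12).
3. We deduce that $f$ compares the two axes of any twist as VD does (Lemmas 13 and 14).
4. We show that this local agreement forces $f=\mathrm{VD}$ (Lemma 15). ∎

### 4.2 The Size of the Ground Set

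The table shows when the five axioms characterize VD. The positive entries are Theorem 1, and the negative ones are proved below.

| Additional axiom | 4 candidates | Finite, at least 5 | Infinite |
|---|---|---|---|
| none | no | no | yes |
| neutrality | no | yes | yes |
| continuity | no | yes | yes |

**Proposition 1.** *If $3\le|\Omega|<\infty$, some rule other than VD satisfies the five axioms.*

*Proof.* Fix an axis $x_0$ on $\Omega$. Let $f$ be VD, except that on non-linear profiles on $\Omega$ it discards $x_0$ whenever VD also chooses another axis. This differs from VD when every ballot is cast once. Anonymity and consistency with linearity are clear.

The rule lexicographically minimizes two additive costs: the number of non-interval ballots, and that number multiplied by $\mathbf 1[x=x_0]$. This gives reinforcement.

Let $x\in f(P)$, and let $P'$ arise by completing a non-interval ballot. The score of $x$ rises by one and no score rises by more, so $x\in\mathrm{VD}(P')\subseteq\mathrm{VD}(P)$. If $x=x_0$, then $\mathrm{VD}(P)=\{x_0\}$ or $x\in f(P')$ holds by linearity. In all cases $x\in f(P')$.

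Finally, let $p,q$ be clones. Every axis in $\mathrm{VD}(P_{-p})$ has two VD-optimal extensions with $p$ next to $q$, and at most one of them is $x_0$. Together with $f\subseteq\mathrm{VD}$, this gives resistance to cloning. ∎

**Proposition 2.** *If $|\Omega|=4$, some neutral scoring rule other than VD satisfies the five axioms.*

*Proof.* Use the VD costs of $0$ and $1$, except that on four candidates a ballot consisting of positions $\{1,3\}$ or $\{2,4\}$ costs $\frac12$. On the profile $\{a,c\}+2\{a,b\}+2\{c,d\}+2\{b,c,d\}$, VD chooses $abdc$ and this rule does not.

Ballot monotonicity follows from the inequality
$$\operatorname{cost}(A,y)\le\operatorname{cost}(A,x)+\operatorname{cost}(h_x(A),y)$$
for non-intervals $A$ of $x$. The only non-trivial case is $\operatorname{cost}(A,x)=\frac12$ and $\operatorname{cost}(A,y)=1$. Then $h_x(A)$ has three elements and contains both extremes of $y$, so it costs $1$ on $y$.

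Let $p,q$ be clones, and let $b,c$ be the other candidates. The optimal VD cost $\mu$ is the smallest of the multiplicities of $\{p,q,b\}$, $\{p,q,c\}$, and $\{b,c\}$. Costs differ from those of VD only on axes of the form $pbqc$. There, $\{p,q,c\}$ costs $1$ and $\{b,c\}$ costs at least $\frac12$ under either rule. Such an axis therefore costs at least $\frac32\mu$, and it is optimal exactly when its cost is $0$. So the rule agrees with VD on all profiles with clones, and it is resistant to cloning. ∎

### 4.3 Independence of the Axioms

For $|\Omega|\ge5$, none of the five axioms can be dropped, even among neutral rules. Delemazure et al. give scoring rules that fail only consistency with linearity (the trivial rule), only ballot monotonicity (the genus rule), and only resistance to cloning (Ballot Completion). Weighting voter $i$ by $i$ in VD violates only anonymity.

For reinforcement, choose the axes whose set of voters with interval ballots is inclusion-maximal. This rule is anonymous and consistent with linearity. Cloning does not change which sets of voters can be satisfied together, so it is resistant to cloning. An axis that dominates $x$ after a completion also dominated it before, so the rule is ballot monotonic. It differs from VD on $2\{a,b\}+\{b,c\}+\{a,c\}$.

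## 5 Future Work

Our proof bypasses the question of whether reinforcement and continuity characterize the whole class of scoring rules, and that question remains open. For finite $\Omega$, one could also try to describe all rules satisfying the five axioms. When $|\Omega|\ge6$, they can differ from VD only on the agenda $\Omega$. We do not know whether they must refine VD there, as the rule of Proposition 1 does.

## A Proof of Theorem 1

Let $|\Omega|\ge5$ and let $f$ satisfy the five axioms. Call an agenda $C$ *regular* if $C\ne\Omega$, or $f$ is neutral, or $f$ is continuous. In both parts of the theorem, all five-element agendas are regular, and we assume this throughout. We prove that $f=\mathrm{VD}$ on every regular agenda.

We write ballots and axes as words. The ballot $\hat p=C\setminus\{p\}$ is called a *veto*.

### A.1 Ties and Twists

A profile is a vector of ballot counts. Since $f(kP)=f(P)$, we may allow non-negative rational counts, and the axioms carry over. Let $f(0)$ be the set of all axes. Reinforcement and consistency with linearity give
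$$f(P+L)=f(P)\cap\operatorname{con}(L)\quad\text{whenever the right side is non-empty.}\tag{1}$$
In particular, singletons and the ballot $C$ can be added or removed freely. A profile is a *full tie* if all axes are chosen. Let $U$ be the profile that contains every ballot once.

For axes $x,y$, let $T_{xy}$ be the rational span of the profiles at which both are chosen. It contains every common interval of $x$ and $y$.

**Lemma 1.** *If $x\in f(P)$, $y\in f(Q)$, and $P-Q\in T_{xy}$, then both axes are chosen at both profiles. In particular, if $P\in T_{xy}$, then $x\in f(P)$ if and only if $y\in f(P)$.*

*Proof.* We can write $P+P'=Q+Q'$, where both axes are chosen at $P'$ and at $Q'$. By reinforcement, $f(P)\cap f(P')=f(Q)\cap f(Q')$, and this set contains $x$ and $y$. For the last claim, take $Q=0$. ∎

**Lemma 2.** *Let $x\in f(P)$. Suppose that for each ballot $B$ of $P$, either $B$ or $h_x(B)$ is an interval of $y$. Then every ballot of $P$ that is an interval of $y$ is an interval of $x$.*

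*Proof.* Complete the ballots that are not intervals of $y$. The result is linear, and $x$ is still chosen. ∎

**Cycles.** Close each axis into a cycle by joining its extremes to a new point $*$, which belongs to no ballot. Intervals are then the arcs that avoid $*$. The cycle has the edge $pq$ exactly when the ballot $pq$ is an interval, and the edge $p*$ exactly when $\hat p$ is an interval. We identify edges with these ballots when forming profiles. An edge is *real* if it avoids $*$. A ballot *separates* an edge if it contains exactly one of its endpoints.

**Twists.** A *twist* is a pair $x=ZSR$, $y=Z\overleftarrow SR$, where $|S|\ge2$ and $ZR$ is non-empty. Its *sides* are the paths $S$ and $R{*}Z$, and their edges are *inner*. It is a *swap* if $|S|=2$, and an *end twist* if $Z$ or $R$ is empty. The only cycles containing both sides are $x$ and $y$. We will use the following fact.

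> **(2)** If a cycle contains a path $t_1\dots t_i$ but not the edge from $t_i$ to a further point $t_{i+1}$, then a twist creates this edge and keeps the path.

Indeed, reverse the stretch from the successor of $t_i$ to $t_{i+1}$.

For a given twist, a ballot is *common* if it is an interval of both axes, *red* if it is an interval of $x$ only, and *blue* if it is an interval of $y$ only. Cutting an inner edge $i$ of $S$ and an inner edge $j$ of $R{*}Z$ produces a red ballot $I_{ij}$ and a blue ballot $J_{ij}$. All red and blue ballots arise in this way, and they separate no inner edges other than $i$ and $j$.

> **(3)** Join a red and a blue ballot if some real inner edge is separated by neither. If $m\ge6$, or if $m=5$ and the twist is an end twist, this graph is connected.

Indeed, in these cases there are at least three real inner edges. Fix an inner edge $j_0$ at $*$. The graph contains all the pairs $I_{ij}J_{ij_0}$, $J_{ij}I_{ij_0}$, and $I_{ij_0}J_{i'j_0}$.

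For a real inner edge $g=pq$, let $L^g$ be the sum of the common ballots that do not separate $g$. It includes the ballot $pq$, and $\operatorname{con}(L^g_{-q})=\{x_{-q},y_{-q}\}$.

**Lemma 3.** *Suppose that $U$ is a full tie or $f$ is continuous. If a ballot $A$ has the same hull $H$ on both axes of a twist, then $A\in T_{xy}$.*

*Proof.* In the first case, both axes are chosen at $U$, at $U-A+H$, and at $H$.

In the second case, let $L$ be the sum of the common ballots, and choose $\lambda$ with $f(A+\lambda L)\subseteq\{x,y\}$. Suppose this set is $\{x\}$, and let $J$ be blue. By continuity, $x\in f(A+\lambda L+\delta J)$ for some $\delta>0$. This contradicts Lemma 2. The case $\{y\}$ is symmetric. ∎

### A.2 Clones

**Lemma 4.** *Let $m\ge3$, let $p,q$ be clones in a profile $P$ that contains the ballot $pq$, and let $w\in f(P)$.*

*(a) The clones are not the two extremes of $w$.*

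*(b) If $w=ZptqR$ for a single candidate $t$, then $P$ contains ballots $\{t\}\cup Z'$ and $\{t\}\cup R'$ with $\emptyset\ne Z'\subseteq Z$ and $\emptyset\neq R'\subseteq R$.*

*Proof.* (a) If $w=pMq$, then all hulls are intervals of $pqM$. This contradicts Lemma 2, applied to the ballot $pq$.

(b) No hull starts at $q$ or equals $pt$. So if there is no ballot $\{t\}\cup Z'$, all hulls are intervals of $ZpqtR$, and Lemma 2 again gives a contradiction. The other claim is symmetric. ∎

We say that an agenda has *property (S)* if, for each swap $(x,y)$ of two candidates, every ballot that does not separate them lies in $T_{xy}$. Such ballots have equal hulls, so (S) holds under the hypotheses of Lemma 3.

**Lemma 5.** *Let $m\ge4$, and let $g=pq$ be a real inner edge of a twist $(x,y)$. Let $p,q$ be clones in a profile $P$ that contains $pq$, and suppose that*
$$f(P_{-q})\subseteq\{x_{-q},y_{-q}\}\quad\text{and}\quad f(P_{-p})\subseteq\{x_{-p},y_{-p}\}.$$
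*If the side containing $g$ has exactly three points, suppose also that at most one distinct ballot of $P$ avoids $p,q$ and is not common.*

*Then $p$ and $q$ are adjacent in every $w\in f(P)$. If (S) holds, then $x_{-q}\in f(P_{-q})$ implies $x\in f(P)$, and likewise for $y$.*

*Proof.* Suppose that $p,q$ are not adjacent in $w$. After identifying $p$ with $q$, the cycles $w_{-q}$ and $w_{-p}$ are distinct, but they agree once the remaining clone is deleted. So $x$ and $y$ differ after deleting one clone and agree after deleting both. This forces the side containing $g$ to be $\{p,q,t\}$ for some point $t$, with $p,t,q$ consecutive in $w$.

If $t=*$, this contradicts Lemma 4(a). Otherwise, Lemma 4(b) gives two ballots that avoid $p,q$ and are not common, which is also a contradiction.

For the last claim, resistance to cloning gives a chosen extension of $x_{-q}$. It equals $x$ up to swapping $p$ and $q$, so (S) and Lemma 1 apply. ∎

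We record one consequence.

> **(4)** Suppose that $m\ge5$, that (S) holds, and that $f=\mathrm{VD}$ on agendas of size $m-1$. If $A$ is an interval of neither axis of a twist and does not separate the real inner edge $g$, then $x,y\in f(A+2L^g)$.

**Renaming.** Let $p\in C$ and $p'\in\Omega\setminus C$. Form $P^+$ from $P$ by adding $p'$ as a clone of $p$ and adding the ballot $pp'$. Each $x\in f(P)$ extends to some $w\in f(P^+)$, and $w_{-p}$ is chosen in the copy of $P$ with $p$ renamed to $p'$. If $p,p'$ are adjacent in $w$, then $w_{-p}$ is the renamed $x$.

With one spare name $s$, we can exchange $a$ and $b$ by the renamings $a\to s$, $b\to a$, $s\to b$. Below, a *copy* of a profile means one of its finitely many renamed versions inside $C\cup\{s\}$.

**Lemma 6.** *Let $C\ne\Omega$, and let $(x,y)$ be a swap of $a$ and $b$. Let $B'$ arise from the ballot $B$ by exchanging $a$ and $b$, and let $P=B+B'+L$, where $L$ consists of common ballots. If $f(P)\subseteq\{x,y\}$, and the same holds for all copies, then $B+B'\in T_{xy}$.*

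*Proof.* To rename $a$, apply Lemma 5 to $P^+$ and the twist that reverses $aa'b$. At most one distinct ballot among $B,B'$ avoids $a$, so the clones stay adjacent. The same argument applies to the other two renamings. Exchanging $a$ and $b$ fixes $P$ and exchanges $x$ and $y$, so both axes are chosen. ∎

**Lemma 7.** *Let $C$ be regular with $m\ge5$. If $U$ is a full tie on all agendas of size $m-1$, then (S) holds on $C$.*

*Proof.* If $f$ is neutral or continuous, use Lemma 3. So let $C\neq\Omega$.

Consider an axis $z$ and a ballot $B_0$ on $m-1$ candidates. Start from $z\in f(U)$, complete all ballots except $B_0$, and add intervals of $z$. This shows that $z$ is the only axis chosen for $B_0$ together with $2^m$ copies of each interval of $z$.

Now let $(x,y)$ swap the endpoints of $g=pq$, let $B$ not separate $g$, and put $P=2B+2^{m+1}L^g$. By the previous paragraph, $f(P_{-q})=\{x_{-q}\}$ and $f(P_{-p})=\{x_{-p}\}$. Lemma 5 gives $f(P)\subseteq\{x,y\}$, also for all copies. Apply Lemma 6 with $B'=B$. ∎

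### A.3 Ties on Four Candidates

**Lemma 8.** *The following hold on every agenda $\{a,b,c,d\}$, under every labeling.*

*(a) $U$ and $\hat a+\hat b+\hat c+\hat d$ are full ties.*

*(b) For the twist $(abcd,acbd)$, any red $I$, and any blue $J$, both axes are chosen for $I+J+bc$.*

*(c) Both $abcd$ and $cbad$ are chosen for $cd+\hat c+2\hat d+ab$.*

*(d) The axis $bacd$ is chosen for $bc+ab+2\hat b$.*

*Proof.* Rename a candidate $p$ to $q$, and suppose that they are not adjacent in $w\in f(P^+)$. By Lemma 4, up to symmetry, $w$ is $prsqt$ or $rpsqt$. The first form contradicts Lemma 2 with $y=pqrst$. The second form requires $P$ to contain $rs$ and $st$.

Thus a renaming preserves a chosen axis, except that renaming a middle candidate may exchange the two middle candidates. This exception needs two-element ballots joining the other middle candidate to both extremes. For $x\in f(P)$ and a permutation $\sigma$ fixing $P$, we conclude:

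- (α) Some axis with the same extremes as $\sigma x$ is chosen.
- (β) If $\sigma$ only exchanges the extremes of $x$, then $\sigma x$ is chosen. This is the other axis with these extremes.
- (γ) If no middle candidate of $x$ is joined to both extremes, then $\sigma x$ is chosen.

(a) This follows from (α) and (β).

(b) Up to relabeling, the profile is $ab+bc+bd$ or $ab+ac+bc$. In the first, an axis $brst$ is excluded by Lemma 2 with $y=rbst$. So $b$ is a middle candidate of every chosen axis, and (α) and (β) give the claim. In the second, an axis $rdst$ is excluded by Lemma 2 with $y=rstd$. So $d$ is an extreme, and (γ) gives the claim.

(c) When we rename one of three candidates, Lemma 4 keeps the clones adjacent. Hence $bc+bd+cd$ is a full tie on $\{b,c,d\}$. By (1), deleting either of the clones $a,b$ from the profile in (c) leaves exactly the restrictions of the two axes chosen. Property (S) holds by (a), so Lemma 5 applies.

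(d) Let $N=ab+bc+bd+2\hat b$, and suppose that an axis $w=rsbt$ is chosen. Completing $rb$ gives $w\in f(sb+bt+\hat t+2\hat b)$. For $y=bsrt$, the ballots $sb$ and $\hat t$ are common, and (c) gives $bt+\hat b\in T_{wy}$. Since $y\in f(\hat b)$, Lemma 1 gives $w\in f(\hat b)$, a contradiction.

So $b$ is an extreme of every chosen axis, and (γ) gives $bacd\in f(N)$. Now complete $bd$ to $C$. ∎

Completing a veto removes it. So (a) also gives the following.

> **(5)** Both $abcd$ and $cbad$ are chosen for $\hat a+\hat c+\hat d$. Both $abcd$ and $bacd$ are chosen for $\hat a+\hat b+\hat d$.

### A.4 Enforcing Intervals

Without continuity, it is not clear that many copies of a ballot outweigh a fixed profile. Call a blue ballot $J$ of a twist $(x,y)$ *effective* if the following holds for every $k$ and all sufficiently large $\lambda$: we have $x\notin f(P+\lambda J)$ whenever $P$ consists of any number of common ballots and at most $k$ red ones.

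**Lemma 9.** *Let $m\ge5$, and suppose that (S) holds on $C$.*

*(a) If $f=\mathrm{VD}$ on agendas of size $m-1$, then all blue ballots of the twists covered by (3) are effective.*

*(b) If $m=5$, then the blue vetoes of end twists are effective.*

*Proof.* Let $W$ be the span of the common, red, and blue ballots. Consider the differences $P-Q$ of profiles in $W$ with $x\in f(P)$ and $y\in f(Q)$. They form a convex cone. By (1), this cone contains no blue ballot, so it is a proper subset of $W$. Hence there is a non-zero real linear functional $u$ on $W$ with $u(P)\ge0$ whenever $x\in f(P)$, and $u(P)\le0$ whenever $y\in f(P)$.

The functional is zero on common ballots, non-negative on red ones, and non-positive on blue ones. Call $|u(B)|$ the *weight* of $B$. A blue ballot of positive weight is effective.

Suppose that $P\in W$ does not separate a real inner edge $g=pq$, and that $x_{-q}\in f(P_{-q})$ and $x_{-p}\in f(P_{-p})$. Let $L$ be the sum of the intervals of $x$ that do not separate $g$. Lemma 5, applied to the swap of $p$ and $q$ in $x$, gives $x\in f(P+\delta L)$ for all $\delta>0$. Hence $u(P)\ge0$. Symmetrically, $u(P)\le0$ if the restrictions of $y$ are chosen.

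(a) If a red $I$ and a blue $J$ do not separate $g$, apply this to $P=I+J+2L^g$. It follows that $I$ and $J$ have equal weight. By (3), all red and blue weights are equal, so they are positive.

(b) There are three real inner edges and one inner edge $j_0$ at $*$. Call the ballots $I_{ij_0}$ and $J_{ij_0}$ *outer*. They include the blue vetoes. Consider the red and blue ballots that do not separate a given real inner edge, if there are any. Deleting an endpoint of this edge gives one of two twists.

- For $(abcd,cbad)$, the red ballots are $cd,\hat a$ and the blue ones are $ad,\hat c$. All four are outer. They have equal weight by Lemma 8(c), its version with $a,c$ exchanged, and (5).
- For $(abcd,bacd)$, the outer ballots $\hat a,\hat b$ have equal weight by (5). The remaining ballots $bc,ac$ have at most twice this weight, by Lemma 8(d) and its version with $a,b$ exchanged.

Any two outer ballots leave some real inner edge unseparated, and so do the ballots indexed by $(i,j)$ and $(i,j_0)$. Hence all outer ballots have the same weight, and no weight is more than twice as large. This weight is therefore positive. ∎

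**Lemma 10.** *Let $B_1,\dots,B_k$ be ballots. Suppose that every axis whose first non-interval in this list is $B_i$ has a twist that makes $B_1,\dots,B_i$ intervals and for which $B_i$ is effective. Then for every $P$ there is $L=\sum_i\lambda_iB_i$, with all $\lambda_i>0$, such that $f(P+L)\subseteq\operatorname{con}(L)$. If the hypothesis holds for all copies, one choice of coefficients works for all copies.*

*Proof.* Choose $\lambda_k,\dots,\lambda_1$ in this order, each sufficiently large for the finitely many twists involved. Suppose that a chosen axis first fails at $B_i$. Complete all ballots of $P+\sum_{j>i}\lambda_jB_j$. For the given twist, the profile now consists of common ballots, $\lambda_i$ copies of $B_i$, and at most $|P|+\sum_{j>i}\lambda_j$ red ballots. This contradicts effectiveness. ∎

### A.5 A Tie on Five Candidates

The next lemma excludes the behavior seen in Proposition 2.

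**Lemma 11.** *The following hold for all distinct candidates $l,a,b,c,r$.*

*(a) The ballot $cr$ lies in $T_{xy}$ for $x=lacbr$ and $y=lcabr$.*

*(b) On $\{a,b,c,r\}$, the axis $cabr$ is chosen for $cr+L$, for some profile $L$ of common intervals of $cabr$ and $acbr$.*

*Proof.* Property (S) holds by Lemmas 7 and 8(a). Let $\Phi$ be the set of the six axes with extremes $l,r$, and write $\langle abc\rangle$ for $labcr$. Put
$$B_a=lbc,\quad B_b=lac,\quad B_c=lab,\quad A=cr,\quad Y=B_a+B_b+B_c,\quad Q=B_a+B_b+A.$$
On $\Phi$, the ballot $B_t$ is an interval if $t$ is next to $r$. Otherwise its hull is $\hat r$.

By Lemma 9(b), we can apply Lemma 10 to the list $(\hat r,\hat l)$. Thus there are combinations $L_Y,L_Q$ of these two vetoes with $f(Y+L_Y)\subseteq\Phi$ and $f(Q+L_Q)\subseteq\Phi$.

We will also use the following consequence of Lemma 8(b), (1), and Lemma 5, applied to $I+J+2L^g$.

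> **(6)** Consider a twist within $\Phi$. If a red $I$ and a blue $J$ do not separate a real inner edge $g$, and one of them contains $g$, then $I+J\in T_{xy}$.

*Step 1: $f(Y+L_Y)=\Phi$.* This is immediate if $f$ is neutral.

Suppose that $f$ is continuous. Then $Y\in T_{xy}$ for every swap within $\Phi$. For $(\langle abc\rangle,\langle bac\rangle)$ this follows from Lemma 3. For $(\langle abc\rangle,\langle acb\rangle)$ it follows from Lemma 3 for $B_a$ and from (6) with $g=la$ for $B_c+B_b$. All other swaps are relabelings of these. The swaps connect $\Phi$, so Lemma 1 gives the claim.

Otherwise there is a spare name. Rename one of $a,b,c$, say $a$, and let $w\in f((Y+L_Y)^+)$. Both restrictions of $w$ have extremes $l,r$, so $w$ does too. Only one ballot avoids $a,a'$, so by Lemma 4(b) the clones do not enclose exactly one candidate. If they enclose both $b$ and $c$, we contradict Lemma 2 with $y=lbcaa'r$. So the clones are adjacent, and the choice set is invariant under permuting $a,b,c$. This proves the claim.

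It follows that $Y\in T_{xy}$ for all $x,y\in\Phi$. By completing $B_t$, we also get $B_t\in T_{xy}$ whenever $t$ is next to $r$ in neither axis.

*Step 2: $f(Q+L_Q)=\Phi$.* We have $Q\in T_{xy}$ for the following pairs.

- For $(\langle acb\rangle,\langle abc\rangle)$, (6) with $g=la$ gives $B_b+A\in T_{xy}$, and Step 1 gives $B_a\in T_{xy}$.
- For $(\langle cab\rangle,\langle bac\rangle)$, (6) with $g=ab$ gives $abr+A\in T_{xy}$ and $abr+B_c\in T_{xy}$. Now use $Q=Y+A-B_c$.
- For $(\langle abc\rangle,\langle bac\rangle)$, the ballot $A$ is common, and Step 1 gives $B_a,B_b\in T_{xy}$.

These pairs and their images under exchanging $a,b$ connect $\Phi$, which proves the claim.

For $x=\langle acb\rangle$ and $y=\langle cab\rangle$, we now have $Q,B_a,B_b\in T_{xy}$. Hence $A\in T_{xy}$, which is (a).

*Step 3.* Let $P=cr+2\,br+3\hat r+lac$, in which $l$ and $a$ are clones. By Lemma 8(d) and (1),
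$$lcbr\in f(P_{-a})\subseteq\{lcbr,clbr\}\quad\text{and}\quad f(P_{-l})\subseteq\{acbr,cabr\}.$$
By resistance to cloning, $f(P)$ contains one of $alcbr$, $lacbr$, and $lcabr$. By (S), part (a), and Lemma 1, it contains all three. Deleting $l$ from $lcabr$ gives (b). ∎

### A.6 The Uniform Profile

**Lemma 12.** *Let $C$ be regular with $m\ge5$, and let $f=\mathrm{VD}$ on agendas of size $m-1$. Then $U$ is a full tie on $C$.*

*Proof.* This is immediate if $f$ is neutral. Otherwise, since swaps connect all axes, it suffices to show that $U\in T_{xy}$ for each swap $(x,y)$. Property (S) holds by Lemma 7.

*Case 1: $C\ne\Omega$.* We give a list of common ballots to which Lemma 10 applies and whose consistent axes are exactly $x$ and $y$.

For $m\ge6$, list the edges of the side $R{*}Z$ in order, and use (2) and Lemma 9(a). For $m=5$, there are two swaps up to reversal:

- for $(abcde,bacde)$, use the list $(\hat e,\ abc,\ de,\ ab,\ cd)$;
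- for $(abcde,acbde)$, use the list $(\hat e,\ abc,\ de,\ bc,\ \hat a)$.

In each list, the first failing ballot can be repaired by reversing a prefix while keeping the earlier ballots intervals. Lemma 9(a) covers these end twists.

Lemmas 10 and 6 now give $B+B'\in T_{xy}$ for every ballot $B$. Summing over $B$ gives $2U\in T_{xy}$.

*Case 2: $f$ is continuous.* We use the following *square argument*. Obtain $x',y'$ from $x,y$ by exchanging two further points that are consecutive on the cycle, one of which may be $*$. Suppose that this changes no hull of a profile $P$, and that $P\in T_{x'y'}$. We claim that $P\in T_{xy}$.

Let $L$ be the sum of the intervals shared by all four axes. Then $\operatorname{con}(L)=\{x,y,x',y'\}$, and for large $\lambda$ the set $f(P+\lambda L)$ is contained in it. By Lemma 3, $P\in T_{xx'}\cap T_{yy'}$. So all four axes are chosen by Lemma 1, which proves the claim.

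First consider a pair $I_{ij}+J_{ij}$. If it leaves a real inner edge $g$ unseparated, it lies in $T_{xy}$ by Lemma 5 applied to $I_{ij}+J_{ij}+2L^g$. Up to reversal, the only other case is $cd+bd$ for the swap $(abcde,acbde)$. There, move $e$ to the front and use the square argument with the edge $ea$.

It remains to consider a ballot $A$ that is an interval of neither axis. By Lemma 3 and (4), we may assume that its two hulls differ and that it separates every real inner edge. Up to symmetry, its 0/1 vectors along the two axes are then
$$\alpha\,10\,\beta\quad\text{and}\quad\alpha\,01\,\beta,$$
where $\alpha$ is empty or $0$, and $\beta$ alternates.

If $\beta$ contains $101$, exchange the first two of these three candidates. This creates a real inner edge that $A$ does not separate, so (4) and the square argument apply.

Otherwise $\beta\in\{01,010\}$, since $A$ is not an interval. If $\beta=01$, then $\alpha=0$ because $m\ge5$, and this is Lemma 11(a). If $\beta=010$, move the last candidate to the front. This leads to the case just treated when $\alpha$ is empty, and to (4) when $\alpha=0$. The square argument finishes the proof. ∎

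### A.7 Twists Are Decided by Counting

From now on, let $C$ be an agenda on which $U$ is a full tie. Assume that $m=4$, or that $m\ge5$ and $f=\mathrm{VD}$ on agendas of size $m-1$.

Extend $f$ to all rational vectors by setting $f(Q)=f(Q+\lambda U)$ for large $\lambda$. This is well defined, and reinforcement, (1), and Lemma 1 remain valid. Ballot monotonicity at $U$ gives
$$x\in f(h_x(A)-A)\quad\text{for all }x\text{ and }A.\tag{7}$$
Here the difference is one of vectors.

**Lemma 13.** *If $A$ is not an interval of $x$, then $x\in f(-A)$. Consequently, a ballot that is an interval of neither $x$ nor $y$ lies in $T_{xy}$.*

*Proof.* Let $H=h_x(A)$. If $H=C$, the claim is (7). Otherwise, pick $a\in A$ and $b\in H\setminus A$. Let $A_1$ list $A\setminus\{a\}$, and let $D$ list the remaining candidates, starting with those in $H$. Consider the twist
$$z=A_1\,b\,a\,D,\qquad z'=A_1\,b\,\overleftarrow D\,a.$$

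There is a profile $L$ of common ballots with $z'\in f(A+L)$. For $m=4$, this is Lemma 11(b). For $m\ge5$, one of $A_1,D$ has at least two elements, so (4) applies.

Since $h_{z'}(A)=C$, we have $z'\in f(-A)$. By reinforcement, $f(L)=f(A+L)\cap f(-A)$, and so $z\in f(-A)$. As $H$ is an interval of $z$, (1) gives $f(H-A)\subseteq f(-A)$. Now apply (7). ∎

Call a twist *exact* if every vector $Q$ with $s_Q(x)=s_Q(y)$ lies in $T_{xy}$. An exact twist has the following property.

> **(8)** If $x\in f(Q)$ and $s_Q(y)\ge s_Q(x)$, then the scores are equal and $y\in f(Q)$.

To see this, apply Lemma 1 to $Q$ and $(s_Q(y)-s_Q(x))J$, where $J$ is blue.

**Lemma 14.** *Every twist is exact.*

*Proof.* By Lemma 13, it suffices to show that the red-blue pairs with $I+J\in T_{xy}$ form a connected graph on the red and blue ballots.

Let $m\ge5$, and suppose that $I$ and $J$ do not separate a real inner edge $g=pq$. Put $P=I+J+2L^g$. Since $x_{-q}\in\mathrm{VD}(P_{-q})$, some $w\in f(P)$ extends $x_{-q}$. Every ballot of $P$ that is an interval of $w$ is an interval of $x$. Let $Q$ be the part of $P$ consisting of the intervals of $x$ that are not intervals of $w$. Then $P-Q\in T_{wx}$ by Lemma 13, so $x\in f(P)$ by Lemma 1. Likewise $y\in f(P)$, and hence $I+J\in T_{xy}$.

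By (3), this settles $m\ge6$ and the end twists for $m=5$. For $m=4$, Lemma 8(b), Lemma 8(c), and (5) settle the twists $(abcd,acbd)$ and $(abcd,cbad)$. In both small cases, the twists settled so far connect all axes.

For a candidate $p$, let $D_p=\hat p+\sum_{q\ne p}pq$ be the sum of all edges at $p$. Every axis has score $2$ on $D_p$, so $D_p$ is a full tie by (8). Thus $D_p\in T_{xy}$ for all $x,y$. By Lemma 13, the same holds for the part of $D_p$ that is red or blue. This settles the three remaining twists.

- For $(abcd,bacd)$, the profiles $D_a,D_c,D_b$ give $\hat a+ac$, $bc+ac$, and $bc+\hat b$.
- For $(abcde,acbde)$, the edge $de$ connects $ab,cde,ac,bde$. The profiles $D_c,D_b$ give $cd+ac$ and $ab+bd$.
- For $(abcde,adcbe)$, the edge $bc$ connects $abc,de,ad,bce$, and the edge $cd$ connects $ab,cde,acd,be$. The profile $D_a$ gives $ab+ad$. ∎

### A.8 From Twists to Voter Deletion

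**Lemma 15.** *Let $m\ge4$. If $U$ is a full tie and every twist is exact, then $f=\mathrm{VD}$ on $C$.*

*Proof.* Let $\pi$ be a path in $C\cup\{*\}$ that is either empty or has at least two points. Let $\Phi_\pi$ be the set of cycles containing $\pi$.

For every vector $Q$, there is a non-negative combination $L$ of the edges of $\pi$ with $f(Q+L)\subseteq\Phi_\pi$. To see this, give the edges rapidly decreasing weights along $\pi$. By (2), a cycle missing one of them has a twist that raises its score, so it is not chosen by (8).

Put $f_\pi(Q)=f(Q+L)$. By (1), this does not depend on the choice of $L$. The rule $f_\pi$ inherits reinforcement and (1). If $\pi'$ extends $\pi$, then $f_{\pi'}(Q)=f_\pi(Q)\cap\Phi_{\pi'}$ whenever this intersection is non-empty.

Let $M_\pi(Q)$ be the set of maximizers of $s_Q$ on $\Phi_\pi$. We prove $f_\pi=M_\pi$ by induction on the number $k$ of points outside $\pi$. The empty path then gives the lemma. For $k\le2$, the set $\Phi_\pi$ is a single axis or a twist, and (8) applies.

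Let $k\ge3$ and write $\Phi=\Phi_\pi$. If $\pi$ is non-empty, call two cycles *linked* if they extend the same end of $\pi$ by the same point. If $\pi$ is empty, call them linked if they share an edge. In both cases, links connect $\Phi$. The induction hypothesis gives:

> **(9)** If $w\in f_\pi(Q)$ is linked to $x$ and $s_Q(x)\ge s_Q(w)$, then the scores are equal and $x\in f_\pi(Q)$.

In particular, $f_\pi(Q)=\Phi$ if $s_Q$ is constant on $\Phi$.

It suffices to prove $M_\pi(Q)\subseteq f_\pi(Q)$ for all $Q$. Indeed, suppose that $w\in f_\pi(Q)\setminus M_\pi(Q)$, and add a small multiple of all intervals of $w$. Then $w$ is the only chosen axis but still not a maximizer, contradicting that inclusion.

So take a counterexample $Q$ for which $F=M_\pi(Q)$ is inclusion-maximal. Then $F\ne\Phi$. Put $\sigma=\max_\Phi s_Q-s_Q$.

*Step 1: every function $d=s_D-\text{const}$ that vanishes on $F$ is a multiple of $\sigma$ on $\Phi$.* Otherwise, let $\alpha_1<\alpha_2$ be the smallest and largest values of $d/\sigma$ on $\Phi\setminus F$. Both $Q_1=-D-\alpha_1Q$ and $Q_2=D+\alpha_2Q$ have sets of maximizers that strictly contain $F$. By maximality, $F\subseteq f_\pi(Q_1)\cap f_\pi(Q_2)$. Since $Q_1+Q_2=(\alpha_2-\alpha_1)Q$, reinforcement gives $F\subseteq f_\pi(Q)$, a contradiction.

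Thus such a function $d$ never takes both signs. If it is non-zero, its zero set is exactly $F$.

Call $F$ *good* if links connect $F$ and every cycle of $\Phi$ is linked to a member of $F$. If $F$ is good, then (9) gives $F\subseteq f_\pi(Q)$, a contradiction.

*Step 2: non-empty $\pi$.* Let $X$ be the set of the $k$ points outside $\pi$. A cycle lies in *row* $i$ and *column* $j$ if it extends the two ends of $\pi$ by $i$ and $j$, respectively. Every pair $(i,j)$ of distinct points of $X$ occurs. The indicators $\rho_i$ of row $i$ and $\gamma_j$ of column $j$ are scores of single edges.

Suppose that $F$ misses row $i$. By Step 1, $F$ consists of all the other rows. Since $k\ge3$, this set is good. The same holds for columns, so $F$ meets every row and every column.

As $F$ is not good, it is disconnected. Let one component use the rows $X_1$ and the columns $X_2$. The function
$$d=\sum_{i\in X_1}\rho_i-\sum_{j\in X_2}\gamma_j$$
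vanishes on $F$. It equals $1$ on $X_1\times(X\setminus X_2)$ and $-1$ on $(X\setminus X_1)\times X_2$. By Step 1, one of these non-empty products contains no pair of distinct points, so it is $\{i\}\times\{i\}$ for some $i$. Hence $d=\pm(\rho_i+\gamma_i-1)$, which is non-zero because $k\ge3$. Therefore $s_Q=\alpha(\rho_i+\gamma_i)+\text{const}$ on $\Phi$, with $\alpha>0$.

On $\Phi$, the function $\rho_i+\gamma_i$ indicates whether $X\setminus\{i\}$ is an arc. It is thus the score of a single ballot $B$, namely whichever of $X\setminus\{i\}$ and its complement avoids $*$. So $f_\pi(Q-\alpha B)=\Phi$, and (1) gives $f_\pi(Q)=\Phi\cap\operatorname{con}(B)=F$. This is a contradiction.

*Step 3: empty $\pi$.* Suppose that some cycle shares no edge with any member of $F$. By Step 1, each of its edges is absent from exactly the cycles in $F$. This is impossible, since for any two edges some cycle contains one but not the other.

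As $F$ is not good, it is therefore disconnected. Mark the edges used by one component. Take $x$ in this component and $y\in F$ outside it. Let $q,p,p',q'$ be consecutive points of $x$. For a cycle $z$, let $d(z)$ be the number of its marked edges at $p$ minus the number at $p'$. This is a score function, and it vanishes on $F$.

The two edges of $y$ at $p'$ are unmarked, so neither leads to $p$. One of them leads to a point $t\ne q$. Any cycle containing the path $q\,p\,p'\,t$ has $d=1$. Symmetrically, some cycle has $d=-1$. This contradicts Step 1. ∎

*Proof of Theorem 1.* VD satisfies all the stated axioms. Conversely, Lemmas 8(a), 14, and 15 give $f=\mathrm{VD}$ on all agendas of size four. Smaller agendas follow by cloning up to four candidates, since both $f$ and VD are resistant to cloning.

Now let $C$ be regular with $m\ge5$. All agendas of size $m-1$ are regular, so $f=\mathrm{VD}$ on them by induction. Lemma 12 shows that $U$ is a full tie on $C$, Lemma 14 shows that every twist is exact, and Lemma 15 gives $f=\mathrm{VD}$ on $C$. ∎
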